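\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The Moore--Gibson--Thompson equation from one energy identity]
{Decay rates for the Moore--Gibson--Thompson equation in $\R^N$
from one energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the decay theorems of Pellicer and Said-Houari for
the dissipative Moore--Gibson--Thompson equation in $\R^N$. First, we multiply
the Fourier transform of the solution by a growing exponential whose rate
depends on the frequency. The product solves a third order equation whose
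energy is still nonincreasing, and this gives the rate $(1+t)^{-N/4}$ for the
energy norm. Then we deduce the estimates for the solution itself from the
same inequality, including the explicit exponent at high frequencies and the
sharper bounds now known for $N=1,2$. The proof needs no auxiliary Lyapunov
functionals and no eigenvalues.
\end{abstract}

\maketitle

\section{Introduction and setting of the problem}

Sound of small amplitude in a viscous fluid with thermal relaxation is
described by the Moore--Gibson--Thompson equation, which also governs the
vibrations of a standard linear viscoelastic solid. With the speed of sound
normalized to one, its Cauchy problem is
\begin{equation}\label{MGT}
\begin{cases}
\tau u_{ttt}+u_{tt}-\Delta u-\beta\Delta u_t=0, & x\in\R^N,\ t>0,\\
(u,u_t,u_{tt})(x,0)=(u_0,u_1,u_2)(x), & x\in\R^N.
\end{cases}
\end{equation}
Throughout the paper $0<\tau<\beta$, so that the equation is dissipative.

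In a bounded domain the solutions decay exponentially, as was shown by energy
methods in \cite{KLM} and by spectral methods in \cite{MMT}. The whole space
was first treated by Pellicer and Said-Houari \cite{PS}. They estimate both
the vector
\[
V=\big(\tau u_{tt}+u_t,\ \nabla(\tau u_t+u),\ \nabla u_t\big)
\]
and the solution $u$, by two separate arguments. For $V$ they add two
auxiliary functionals to the energy and adjust five parameters to obtain a
differential inequality. For $u$ they classify the roots of the characteristic
cubic, expand them at zero and at infinity, and solve the equation in three
frequency regions, with separate formulas for multiple roots. Later work
follows the same two routes. The Lyapunov functional method is used again in
\cite{SH}; see also the survey \cite{K}. Expansions of the roots are the basis
of the sharper estimates of Chen and Ikehata \cite{CI}, of the asymptotic
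profiles and $L^p$--$L^q$ bounds in \cite{CT,CMQ}, and of D'Abbicco's results
\cite{DA} for equations of any order.

Our aim is to obtain all the decay theorems of \cite{PS} from one short
argument. As in that paper, the solution of \eqref{MGT} is determined by the
ordinary differential equation for its (unitary) Fourier transform $\hat u$,
and $\|\partial_x^jf\|_{L^2}$ means $\||\xi|^j\hat f\|_{L^2}$, where $j\ge0$
need not be an integer. We fix any number $c$ such that
\begin{equation}\label{c}
0<c\le\frac1\beta,\qquad c<\frac{\beta-\tau}{2\beta\tau}.
\end{equation}
This range contains the explicit exponent of \cite{PS}; see
Remark~\ref{rem:c}. Put $V_0=V(\cdot,0)$ and
\[
M=\sum_{k=0}^2\|u_k\|_{L^1},\qquad
S_j=\sum_{k=0}^2\|\partial_x^ju_k\|_{L^2}.
\]
The estimates in question are
\begin{align}
\|\partial_x^jV(t)\|_{L^2}
&\le C(1+t)^{-N/4-j/2}\|V_0\|_{L^1}+Ce^{-ct}\|\partial_x^jV_0\|_{L^2},
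\label{estV}\\
\|\partial_x^ju(t)\|_{L^2}
&\le C(1+t)^{1-N/4-j/2}M+Ce^{-ct}S_j,\label{estu1}\\
\|\partial_x^ju(t)\|_{L^2}
&\le C(1+t)^{1/2-N/4-j/2}M+Ce^{-ct}S_j\qquad\text{if }N+j\ge3,\label{estu2}
\end{align}
together with a faster rate when $u_1$ and $u_2$ have zero mean. They are
Theorems 2.6, 4.1, 4.2 and 4.4 of \cite{PS}, in the numbering of the arXiv
version. (On the second constant in \eqref{estV}, see Remark~\ref{rem:C}.)

The idea is to apply the basic energy identity to $e^{\gamma(\xi)t}\hat u$
instead of $\hat u$, where $\gamma(\xi)$ is the decay rate to be proved. It
then suffices that the energy does not increase, which is a matter of the
signs of three coefficients. The resulting pointwise estimate controls
$|\xi||\hat u|$, so no second method is needed for $u$.

The ingredients are classical. The energy is that of \cite[Lemma 2.2]{PS}
(see also \cite{KLM}), written for general coefficients. Quadratic forms of
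this kind underlie the proof of the Routh--Hurwitz criterion by Lyapunov's
method \cite{P}. Testing a decay rate by an exponential change of unknown is
standard in stability theory, and a weight with constant rate is used in
\cite{PS} for well-posedness. Our contribution is to let the rate depend on
$\xi$, and to observe that this replaces both arguments of \cite{PS}. The
proofs below do not rely on any of the cited results.

Section~\ref{sec:energy} contains the pointwise estimate and the proof of
\eqref{estV}. The estimates for $u$ are deduced in Section~\ref{sec:decay}.
We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for
$A\lesssim B\lesssim A$. All constants depend only on $\tau,\beta,c,N$
and $j$.

\section{Weighted energy method in the Fourier space}\label{sec:energy}

In this section we estimate $\hat V$ at each frequency and then integrate.
Fix $\xi\ne0$, denote time derivatives by primes, and set
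\[
\alpha=\frac1\tau,\qquad \mu=\frac1\beta,\qquad
r=\sqrt{\frac\beta\tau}\,|\xi|,\qquad \delta=\alpha-\mu-2c.
\]
Then \eqref{c} says that $0<c\le\mu$ and $\delta>0$, and \eqref{MGT} becomes
\begin{equation}\label{ode}
\hat u'''+\alpha\hat u''+r^2(\hat u'+\mu\hat u)=0.
\end{equation}
For a function $f$ of $t$ we write
\[
[f]=|f''+\alpha f'|+r|f'|+r|f|.
\]
Since
$\hat V=\big(\tau(\hat u''+\alpha\hat u'),\,i\xi(\tau\hat u'+\hat u),\,
i\xi\hat u'\big)$, we have $|\hat V|\approx[\hat u]$.

\begin{proposition}\label{prop}
Let
\[
\gamma=\gamma(\xi)=\min\Big\{c,\ \frac{\delta r^2}{4\alpha^2}\Big\}.
\]
Then every solution of \eqref{ode} satisfies
\begin{equation}\label{point}
[\hat u](t)\lesssim e^{-\gamma t}\,[\hat u](0),\qquad t\ge0.
\end{equation}
\end{proposition}

The proof rests on the following identity.

\begin{lemma}\label{lem:energy}
Let $a_0$, $a_2$ and $d=a_1a_2-a_0$ be positive. If
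\begin{equation}\label{general}
v'''+a_2v''+a_1v'+a_0v=0,
\end{equation}
then the energy
\[
E_v=a_2|v''+a_2v'|^2+a_0|v'+a_2v|^2+d|v'|^2
\]
satisfies $E_v'=-2a_2d|v'|^2\le0$.
\end{lemma}

\begin{proof}
Put $z=v'+a_2v$. After multiplication by $a_2$, equation \eqref{general}
reads $a_2z''+a_0z+dv'=0$. Multiply this by
$2\bar z'=2(\bar v''+a_2\bar v')$ and take real parts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We have $\gamma\le c<\alpha/2$ and $\delta<\alpha$. Multiplying the two bounds
in the definition of $\gamma$, we get $\alpha\gamma^2\le\delta r^2$, and in
particular $\gamma\le r$.

Let $v=e^{\gamma t}\hat u$. If $g=e^{\sigma t}f$ with $\sigma=\pm\gamma$, then
\[
g'=e^{\sigma t}(f'+\sigma f),\qquad
g''+\alpha g'=e^{\sigma t}\big(f''+\alpha f'+2\sigma f'
+\sigma(\sigma+\alpha)f\big),
\]
so $[g]\lesssim e^{\sigma t}[f]$ because $|\sigma|\le\min\{\alpha,r\}$. Using
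both signs, we find $[v]\approx e^{\gamma t}[\hat u]$. Hence it is enough to
prove that
\begin{equation}\label{goal}
[v](t)\lesssim[v](0).
\end{equation}

Replacing $\partial_t$ by $\partial_t-\gamma$ in \eqref{ode}, we see that $v$
solves \eqref{general} with $a_1=r^2-2\alpha\gamma+3\gamma^2$ and
\begin{align*}
a_2&=\alpha-3\gamma,\\
a_0&=(\mu-\gamma)r^2+\gamma^2(\alpha-\gamma),\\
d&=(\alpha-\mu-2\gamma)r^2-2\gamma(\alpha-2\gamma)^2.
\end{align*}
The inequalities $0<\gamma\le c\le\mu$, $\alpha\gamma^2\le\delta r^2$ and
$2\gamma\alpha^2\le\delta r^2/2$ give
\begin{equation}\label{coeff}
\delta\le a_2\le\alpha,\qquad
0\le(\mu-\gamma)r^2<a_0\le\alpha r^2,\qquad
\tfrac12\delta r^2\le d\le\alpha r^2.
\end{equation}
So $E_v$ is nonincreasing by Lemma~\ref{lem:energy}. Moreover, \eqref{coeff}
and $|\alpha-a_2|=3\gamma\le3r$ show that
\begin{equation}\label{bound}
|v''+\alpha v'|+r|v'|+\sqrt{a_0}\,|v|
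\approx E_v(t)^{1/2}\le E_v(0)^{1/2}\lesssim[v](0).
\end{equation}
If $c<\mu$, then $a_0\ge(\mu-c)r^2$, so \eqref{bound} gives \eqref{goal} and
the proof is finished.

Only the endpoint $c=\mu$ remains. For $r\le\mu/2$ we have $\gamma\le\mu/2$
and $a_0\ge\mu r^2/2$, and we conclude as before. For $r>\mu/2$ we apply
Lemma~\ref{lem:energy} to $w=v''+a_2v'+a_1v$, which also solves
\eqref{general}. Since $w'=-a_0v$,
\[
E_w/a_0=a_0a_2|v'+a_2v|^2+|a_2(v''+a_2v')+dv|^2+a_0d|v|^2.
\]
By \eqref{coeff} this is at most $Cr^2[v](0)^2$ at $t=0$, and hence for all
$t\ge0$. The middle term and \eqref{bound} give $d|v|\lesssim r[v](0)$. Thus
$r|v|\lesssim[v](0)$, which together with \eqref{bound} proves \eqref{goal}.
\end{proof}

To integrate \eqref{point}, put $\kappa=\delta\beta\tau/4$ and
$R=\sqrt{c/\kappa}$. Then $\gamma(\xi)=\kappa|\xi|^2$ for $|\xi|\le R$, and
$\gamma(\xi)=c$ for $|\xi|\ge R$.

\begin{lemma}\label{lem:int}
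For $m>-N/2$, $t\ge0$ and any measurable function $g$ on $\R^N$,
\[
\big\||\xi|^me^{-\gamma t}g\big\|_{L^2}
\le C_m(1+t)^{-N/4-m/2}\|g\|_{L^\infty}
+e^{-ct}\big\||\xi|^mg\big\|_{L^2(|\xi|>R)}.
\]
\end{lemma}

\begin{proof}
The region $|\xi|>R$ contributes the last term. For the rest we use
\[
\int_{|\xi|\le R}|\xi|^{2m}e^{-2\kappa|\xi|^2t}\,d\xi
\le e^{2c}\int_{\R^N}|\xi|^{2m}e^{-2\kappa|\xi|^2(1+t)}\,d\xi
=C_m^2(1+t)^{-N/2-m},
\]
where the equality follows by scaling.
\end{proof}

The first main result is now immediate.

\begin{theorem}\label{thm:V}
Let $s\ge0$ and $V_0\in L^1(\R^N)\cap H^s(\R^N)$, and let $c$ satisfy
\eqref{c}. Then \eqref{estV} holds for all $t\ge0$ and $0\le j\le s$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop},
$|\hat V(\xi,t)|\lesssim e^{-\gamma t}|\hat V_0(\xi)|$. Apply
Lemma~\ref{lem:int} with $m=j$ and $g=|\hat V_0|\le\|V_0\|_{L^1}$.
\end{proof}

\begin{remark}\label{rem:C}
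In \cite[Theorem 2.6]{PS} the last term of \eqref{estV} is printed without the
factor $C$, which is dropped in the last step of the proof there. The factor
is needed in general. Take $u_0=u_1=0$ and $u_2(x)=\phi(nx)$, where $\phi$ is
a Gaussian with $\|\phi\|_{L^2}=1$. Then
$\|V_0\|_{L^1}/\|V_0\|_{L^2}\to0$ as $n\to\infty$. If we write
$u(x,t)=n^{-2}U(nx,nt)$, the equation for $\hat U$ is \eqref{ode} with
$\alpha/n$ and $\mu/n$ in place of $\alpha$ and $\mu$. Its limit is
$\hat U'''+r^2\hat U'=0$, and Fatou's lemma gives
\[
\liminf_{n\to\infty}\frac{\|V(1/n)\|_{L^2}^2}{\|V_0\|_{L^2}^2}
\ge\int_{\R^N}\Big(\cos^2r+\frac{1+\tau^2}{\beta\tau}\sin^2r\Big)
|\hat\phi|^2\,d\xi.
\]
The right-hand side exceeds $1$ when $\tau(\beta-\tau)<1$.
\end{remark}

\section{Decay estimates for the solution}\label{sec:decay}

We now turn to $u$ itself. Keeping only the term $r|\hat u|$ on the left of
\eqref{point} and dividing by $r$, we obtain
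\begin{equation}\label{pointu}
|\hat u(\xi,t)|\lesssim e^{-\gamma t}
\Big(|\hat u_0|+|\hat u_1|+\frac{|\hat h|}{|\xi|}\Big),
\qquad h=u_1+\tau u_2.
\end{equation}

\begin{theorem}[Data in $L^1$]\label{thm:u}
Let $s\ge0$ and $u_0,u_1,u_2\in L^1(\R^N)\cap H^s(\R^N)$, and let $c$ satisfy
\eqref{c}. Then, for all $t\ge0$ and $0\le j\le s$,
\[
\|\partial_x^ju(t)\|_{L^2}\lesssim D(t)M+e^{-ct}S_j,
\]
where
\[
D(t)=\begin{cases}
(1+t)^{1/2-N/4-j/2}&\text{if }N+2j>2,\\
\sqrt{\log(2+t)}&\text{if }N+2j=2,\\
(1+t)^{1-N/2-j}&\text{if }N+2j<2.
\end{cases}
\]
In particular, \eqref{estu1} and \eqref{estu2} hold.
\end{theorem}

\begin{remark}
For $j=0$ and $N=1,2$ this is sharper than \eqref{estu1}. These two rates are
due to Chen and Ikehata \cite{CI}, who considered $u_0=u_1=0$ and also proved
that they are optimal. The range $N+2j>2$ for the first rate appears in
\cite[Theorem 1]{DA}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:u}]
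Suppose first that $N+2j>2$. Multiply \eqref{pointu} by $|\xi|^j$, and apply
Lemma~\ref{lem:int} with $m=j$ to $\hat u_0$ and $\hat u_1$, and with
$m=j-1>-N/2$ to $\hat h$. Since $|\xi|^{j-1}\le R^{-1}|\xi|^j$ for $|\xi|>R$,
this gives the claim.

Suppose now that $N+2j\le2$. By \eqref{pointu}, the region $|\xi|>R$ again
contributes at most $Ce^{-ct}S_j$. For $|\xi|\le R$, the same inequality gives
$|\hat u|\lesssim M/|\xi|$, and we need a second bound near the origin. Put
$z=\hat u'+\alpha\hat u$. For $|\xi|\le R$ we have $|z(0)|\lesssim M$ and, by
\eqref{point}, $|z'|\le[\hat u]\lesssim M$. Hence $|z(t)|\lesssim(1+t)M$ and
\[
|\hat u(\xi,t)|
=\Big|e^{-\alpha t}\hat u_0+\int_0^te^{-\alpha(t-t')}z(t')\,dt'\Big|
\lesssim(1+t)M.
\]
We use this bound for $|\xi|\le R/(1+t)$, and the first one for
$R/(1+t)<|\xi|\le R$. In polar coordinates,
\begin{align*}
\int_{|\xi|\le R}|\xi|^{2j}|\hat u|^2\,d\xi
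&\lesssim M^2(1+t)^2\int_0^{R/(1+t)}\rho^{N+2j-1}\,d\rho
+M^2\int_{R/(1+t)}^R\rho^{N+2j-3}\,d\rho\\
&\lesssim M^2D(t)^2.
\end{align*}

Finally, \eqref{estu1} follows because $D(t)\lesssim(1+t)^{1-N/4-j/2}$ in all
three cases, and \eqref{estu2} follows because $N+j\ge3$ implies $N+2j>2$.
\end{proof}

For the last result, let $L^{1,1}(\R^N)$ be the space with norm
$\|f\|_{L^{1,1}}=\int(1+|x|)|f(x)|\,dx$.

\begin{theorem}[Data in $L^{1,1}$]\label{thm:w}
In addition to the hypotheses of Theorem~\ref{thm:u}, assume that
$u_1,u_2\in L^{1,1}(\R^N)$ and $\int(u_1+\tau u_2)\,dx=0$, as is the case when
$u_1$ and $u_2$ both have zero mean. Then, for all $t\ge0$ and $0\le j\le s$,
\[
\|\partial_x^ju(t)\|_{L^2}\lesssim(1+t)^{-N/4-j/2}
\big(\|u_0\|_{L^1}+\|u_1\|_{L^{1,1}}+\|u_2\|_{L^{1,1}}\big)+e^{-ct}S_j.
\]
\end{theorem}

\begin{proof}
Since $\int h\,dx=0$, we have, as in \cite{I},
\[
|\hat h(\xi)|\le\int_{\R^N}|e^{-ix\cdot\xi}-1|\,|h(x)|\,dx
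\le|\xi|\,\|h\|_{L^{1,1}}.
\]
So the function $g=|\hat u_0|+|\hat u_1|+|\hat h|/|\xi|$ in \eqref{pointu} is
bounded by $\|u_0\|_{L^1}+\|u_1\|_{L^1}+\|h\|_{L^{1,1}}$. It also satisfies
$\||\xi|^jg\|_{L^2(|\xi|>R)}\lesssim S_j$. Apply Lemma~\ref{lem:int} with
$m=j$.
\end{proof}

\begin{remark}\label{rem:c}
The exponent in \cite[Theorems 4.1, 4.2 and 4.4]{PS} is
\[
c=\min\Big\{\frac1\beta,\ \frac{\beta-\tau}{2\beta\tau},\
|\Re\lambda_{2,3}|\Big\},
\]
where $\lambda_{2,3}$ are the nonreal roots of
$p(\lambda)=\lambda^2(\lambda+\alpha)+r^2(\lambda+\mu)$ at a small nonzero
frequency. This number satisfies \eqref{c}, however that frequency is chosen.
Indeed, $p(-\alpha)<0<p(-\mu)$, so the real root lies in $(-\alpha,-\mu)$. The
three roots add up to $-\alpha$, and therefore
\[
0<|\Re\lambda_{2,3}|<\frac{\alpha-\mu}2=\frac{\beta-\tau}{2\beta\tau}.
\]
Thus Theorems~\ref{thm:u} and~\ref{thm:w} contain those of \cite{PS} with
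their stated exponent.
\end{remark}

\end{document}
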